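# Dynamical Large Deviations for ∇φ Interface Models with Non-convex Potentials, Obstacles and a Conservation Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sample path large deviation principle for the Ginzburg–Landau ∇φ interface model in the hydrodynamic scaling, in every dimension. The potential need not be convex, and gradient Gibbs measures may coexist. The interface may be reflected on one or two obstacles, and the dynamics may conserve the volume. The proof applies the criterion of Matoussi, Sabbagh and Zhang to a drift that is monotone only after local averaging.

## 1. Introduction

We study the following reflected equation for a height function on the grid of mesh $1/N$ in the torus $\mathbb T^d$:

$$
\begin{aligned}
&dh^N_t=(-\Delta_N)^s\big[\operatorname{div}_NV'(\nabla_Nh^N_t)\,dt+dK_t\big]+\sqrt2\,N^{-d/2}(-\Delta_N)^{s/2}P_N\,dW_t,\\
&P_NL^-\le h^N_t\le P_NL^+ .
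\end{aligned}\tag{1.1}
$$

Here $V'$ is the gradient of a potential $V:\mathbb R^d\to\mathbb R$, $W$ is a cylindrical Wiener process on $L^2(\mathbb T^d)$, and $P_N$ averages over the cells of the grid. The process $K$ keeps the interface between the obstacles $L^\pm$, either of which may be absent.

For $s=0$ this is the Langevin dynamics of the ∇φ model, with space and heights divided by $N$ and time accelerated by $N^2$. For $s=1$ it is the volume-preserving dynamics, with time accelerated by $N^4$.

For uniformly convex pair potentials, the hydrodynamic limit is due to Funaki and Spohn [FS] when $s=0$ and to Nishikawa [N] when $s=1$. Funaki [F] added a wall for $s=0$. For $s=1$ with a wall, Zambotti [Z] studied equilibrium fluctuations in dimension one. Rates of convergence are obtained in [AD], and degenerate convex potentials are treated in [D].

Deuschel, Nishikawa and Vignaud [DNV] allow non-convex potentials, but assume uniqueness of the ergodic Gibbs measure at each tilt. Uniqueness can fail [BK], and [DNV] single out that regime as open. Recent equilibrium results for non-convex potentials are in [BCS].

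Our subject is the large deviation principle (LDP) for (1.1). Funaki and Nishikawa [FN] proved it for uniformly convex potentials, for $s=0$ and without obstacles. To our knowledge this is the only dynamical LDP for the model in dimension $d\ge2$. When $d=1$, $s=0$ and there is no obstacle, the gradients form the system with product equilibria treated in [DV]; see also [Fa] and the weak convergence proof in [BBP].

Theorem 7.1 removes all three restrictions of [FN], under polynomial growth and coercivity conditions on $V$. In particular it covers double wells at every temperature and the coexistence example of [BK]. For $s=1$ with a wall, the rate function is given by a fourth-order obstacle problem.

We use the idea introduced by Matoussi, Sabbagh and Zhang [MSZ] for quasilinear SPDEs with obstacles. They compare the controlled stochastic equation with the skeleton equation driven by the *same random control*. In Itô's formula for the squared distance, the controls essentially cancel and the reflection has a favourable sign.

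Two difficulties arise in (1.1). The drift is not monotone, and the Itô correction is of order one. We show that the two compensate: in local equilibrium, for every slope $q$,

$$
\text{average of }(\nabla\varphi-q)\cdot V'(\nabla\varphi)\ \ge\ 1+\sigma(\text{average of }\nabla\varphi)-\sigma(q),
$$

where $\sigma$ is the surface tension. The constant $1$ absorbs the Itô correction. For convex potentials this cancellation already underlies [FS] and [FN]. Here it is proved for every tempered ergodic Gibbs measure, without classifying these measures. Local equilibrium, in the sense of [GPV], is obtained from a forward-backward martingale decomposition, which tolerates the reflection.

Section 2 fixes the setting, and Section 3 recalls the criterion of [MSZ]. Section 4 contains the equilibrium identities. Skeleton equations are studied in Section 5 and local equilibrium in Section 6. The LDP is stated and proved in Section 7.

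## 2. The framework

### 2.1 Interfaces with obstacles

Let $L^2=L^2(\mathbb T^d)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $L^2_N$ consist of the functions that are constant on the cells $x/N+[0,1/N)^d$, $x\in\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$. Then $P_N$ is the orthogonal projection on $L^2_N$. On $L^2$ we set
$$\nabla_Nf=\big(N(f(\cdot+e_i/N)-f)\big)_{i\le d},\qquad \operatorname{div}_N=-\nabla_N^*.$$
Write $A=-\Delta$, and let $A_N=-\Delta_N=-\operatorname{div}_N\nabla_N$ act on $L^2_N$. Zeroth powers are the identity, and negative powers vanish on constants.

Fix $T>0$ and $s\in\{0,1\}$. If $s=0$, let $H=L^2$. If $s=1$, let $H$ be the mean-zero subspace of $H^{-1}(\mathbb T^d)$. In both cases $\|f\|_H=\|A^{-s/2}f\|$. On $H_N=H\cap L^2_N$ we use the norm $\|f\|_N=\|A_N^{-s/2}f\|$. The path space is the separable Banach space
$$H_T=C([0,T];H)\cap L^2([0,T];L^2).$$
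The admissible profiles are
$$D=\{f\in H\cap L^2: L^-\le f\le L^+\},\qquad D_N=\{f\in H_N:P_NL^-\le f\le P_NL^+\}.$$

**Assumption 2.1.**

(i) $V\in C^2(\mathbb R^d)$, and for some $p\ge2$ and $c,C>0$,
$$z\cdot V'(z)\ge c|z|^p-C,\qquad |V'(z)|\le C(1+|z|^{p-1}).$$

(ii) Each of $L^\pm$ is either continuous on $\mathbb T^d$ or identically $\pm\infty$. For some $\gamma>0$, $L^-\le-\gamma$ and $L^+\ge\gamma$.

(iii) The initial data $h^N_0\in D_N$ are deterministic and converge in $L^2$ to $h_0\in D$.

Condition (i) holds for $\beta\sum_i(z_i^2-1)^2$ with any $\beta>0$, and for the potentials of [BK] and [DNV]. Integration along rays gives $c|z|^p-C\le V(z)\le C(1+|z|^p)$, with new constants. After a vertical translation, (ii) covers all flat walls, provided that for $s=1$ the mean height lies strictly between them.

For $f\in L^2_N$ put
$$\mathcal H_N(f)=N^d\int V(\nabla_Nf),\qquad b_N(f)=\operatorname{div}_NV'(\nabla_Nf),\qquad e(f)=1+\int|\nabla_Nf|^p.$$

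A solution of (1.1) is a continuous adapted $D_N$-valued process $h$, together with an $L^2_N$-valued process $K=K^--K^+$. On each cell, $K^\pm$ starts at $0$, is continuous and nondecreasing, and grows only when $h=P_NL^\pm$ there. With $|K|_t=\int(K^-_t+K^+_t)$ we have
$$\langle h-f,dK\rangle\le0\quad(f\in D_N),\qquad -\langle h,dK\rangle\ge\gamma\,d|K|.\tag{2.1}$$

Give $H_N$ the Euclidean norm $N^{d/2}\|\cdot\|_N$. Then (1.1) is the diffusion with generator $\Delta-\nabla\mathcal H_N\cdot\nabla$, normally reflected in the convex polyhedron $D_N$. By [T] and localization, it has a pathwise unique strong solution $h$ up to explosion.

For a predictable $L^2$-valued process $k$, the *controlled equation* is (1.1) with the extra drift $\sqrt2A_N^{s/2}P_Nk_t$. For a solution $Y$, Itô's formula and (2.1) give
$$\|Y_t\|_N^2+c\int_0^te(Y_r)dr+2\gamma|K|_t\le\|Y_0\|_N^2+Ct+2\sqrt2\int_0^t\|Y_r\|_N\|k_r\|dr+M_t,\tag{2.2}$$
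where $M$ is a local martingale with $\langle M\rangle_t=8N^{-d}\int_0^t\|Y_r\|_N^2dr$. Taking $k=0$ shows that (1.1) does not explode.

For small $\kappa>0$, let $\rho$ be convolution with a smooth even probability density supported in the ball of radius $\kappa$. Let $\omega=\omega(\kappa)$ be $\kappa$ plus the largest oscillation of a finite obstacle over distance $2\kappa$. Thus $\omega\to0$ as $\kappa\to0$. We take $\kappa$ so small that $\omega<\min(1,\gamma)$, and set $\tilde\rho=(1-\omega/\gamma)\rho$.

**Lemma 2.1.** *Let $f\in H_N$.*

*(a) $\|f\|_H\le\|f\|_N\le\|f\|\le\|f\|_N+\|\nabla_Nf\|$.*

*(b) There are numbers $\varepsilon_N\to0$ such that, for $g\in L^2$ and $r\in\{s/2,s\}$,*
$$|\langle f,A_N^{-r}P_Ng-A^{-r}g\rangle|\le\varepsilon_N\|f\|\|g\|.$$

*(c) If $N\ge\sqrt d/\kappa$, then $\tilde\rho$ maps $D\cup D_N$ into $D\cap C^\infty$, and for $g\in W^{1,2}$,*
$$\|f-\rho f\|\le C\kappa\|\nabla_Nf\|,\qquad\|g-\rho g\|+\|g-P_Ng\|\le C\kappa\|\nabla g\|.$$

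**Proof.** Parts (a) and (b) are trivial for $s=0$, so let $s=1$. For $n\in\mathbb Z^d\cap(-N/2,N/2]^d$, the step functions with values $e^{2\pi in\cdot x/N}$ form an orthonormal eigenbasis of $A_N$. The eigenvalues are
$$4N^2\sum_i\sin^2(\pi n_i/N)\ge16|n|^2.$$
This gives the last two inequalities in (a). The first follows by duality from
$$\|\nabla_NP_Ng\|=\|P_N\nabla_Ng\|\le\|\nabla g\|.\tag{2.3}$$
For fixed $n$, the eigenfunction and eigenvalue converge to those of $A$. The modes $|n|>n_0$ contribute at most $(16n_0^2)^{-r}$ in operator norm. This proves (b).

In (c), every $f\in D\cup D_N$ satisfies $L^--\omega\le\rho f\le L^++\omega$. Hence $\tilde\rho f\in D$ by Assumption 2.1(ii). The estimates follow from $\|f(\cdot+te_i)-f\|\le(|t|+1/N)\|\nabla_Nf\|$, its continuum analogue, and Poincaré's inequality on the cells. ∎

### 2.2 The measures $\mathbb P^m$

Let $\mathbb P_y$ be the law of the solution of (1.1) started at $y\in D_N$. With $dy$ denoting Lebesgue measure on $H_N$, set
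$$m(dy)=1_{D_N}(y)e^{-\mathcal H_N(y)}dy,\qquad \mathbb P^m=\int\mathbb P_y\,m(dy).$$
These measures may be infinite. A normally reflected gradient diffusion is symmetric with respect to its Gibbs weight. Since ours does not explode, $\mathbb P^m$ is invariant under time shifts and under time reversal on any interval $[0,t]$.

## 3. A sufficient condition for LDP

Random elements $X^N$ of a Polish space satisfy the LDP with speed $N^d$ and rate function $I$ if $I$ has compact level sets and, for every Borel set $B$,
$$-\inf_{B^\circ}I\le\liminf N^{-d}\log\mathbb P(X^N\in B)\le\limsup N^{-d}\log\mathbb P(X^N\in B)\le-\inf_{\bar B}I.$$

Let $S_M=\{k\in L^2([0,T];L^2):\int_0^T\|k_t\|^2dt\le M\}$. Let $\tilde S_M$ be the set of predictable processes with paths in $S_M$.

The next result is Theorem 3.2 of [MSZ], which builds on [BD]. We identify $L^2$ with $\ell^2$ and take $\varepsilon=N^{-d}$; the proof is the same along a sequence.

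**Theorem 3.1.** *Let $X^N=\Gamma^N(W)$, where the $\Gamma^N$ are measurable maps into a Polish space. Let $k\mapsto u^k$ be a measurable map from $L^2([0,T];L^2)$ into that space. Assume that for every $M$:*

*(i) for any $k^N\in\tilde S_M$, the distance between $\Gamma^N(W+N^{d/2}\int_0^\cdot k^N_tdt)$ and $u^{k^N}$ tends to $0$ in probability;*

*(ii) $k\mapsto u^k$ is continuous on $S_M$ for the weak topology.*

*Then $X^N$ satisfies the LDP with speed $N^d$ and rate function $I(h)=\inf\{\frac12\int_0^T\|k_t\|^2dt:u^k=h\}$.*

We take for $\Gamma^N$ the solution map of (1.1). By Girsanov's theorem, for $k\in\tilde S_M$ the process $Y=\Gamma^N(W+N^{d/2}\int_0^\cdot k)$ is the unique solution of the controlled equation.

Let $\mathbb Q$ be the measure under which the shifted noise is a Wiener process. Then $\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2\le e^{MN^d}$. Hence, for any starting point $y$ and any Borel set $\mathcal A$ of paths,
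$$\mathbb P(Y\in\mathcal A)^2\le e^{MN^d}\,\mathbb P_y(\mathcal A).\tag{3.1}$$

For $R\ge1$ define
$$B_R=\{y\in D_N:\|y\|_N\le R\},\qquad\mathcal P_R=\Big\{h\in C([0,T];B_R):\int_0^Te(h_t)dt\le R\Big\}.$$
If $Y^N$ starts at $h_0^N$ and has control $k^N\in\tilde S_M$, then (2.2) and Burkholder's inequality give
$$\lim_{R\to\infty}\sup_N\mathbb P(Y^N\notin\mathcal P_R)=0.\tag{3.2}$$

## 4. Surface tension and Gibbs measures

Existence and convexity of the surface tension are known for general potentials [KL]. The gluing arguments below follow ideas of [KL] and [S]. We give proofs in the form that we need.

For $\varphi:\mathbb Z^d\to\mathbb R$ let $\nabla\varphi(x)=(\varphi(x+e_i)-\varphi(x))_{i\le d}$, and let $a_z(x)=z\cdot x$. For finite $Q\subset\mathbb Z^d$ put
$$\mathcal H_Q(\varphi)=\sum_{x\in Q}V(\nabla\varphi(x)),\qquad E_Q(\varphi)=\sum_{x\in Q}(1+|\nabla\varphi(x)|^p).$$

A cube $Q$ is a translate of $Q_n=\{0,\dots,n-1\}^d$, and $Q^\circ$ is the corresponding translate of $\{1,\dots,n-1\}^d$. Heights in $Q^\circ$ affect $\nabla\varphi(x)$ only for $x\in Q$. Define
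$$F_Q(\psi)=-\log\int_{\mathbb R^{Q^\circ}}e^{-\mathcal H_Q(\psi+\zeta)}d\zeta,$$
where $\zeta$ is extended by zero. Let $\mu_{Q,\psi}$ be the law of $\varphi=\psi+\zeta$ under the normalized integrand. The number $F_Q(\psi)$ is unchanged if we add a constant to $\psi$ or modify $\psi$ on $Q^\circ$. By Jensen's inequality,
$$F_Q(\psi+a_w)-F_Q(\psi)\le\sum_{x\in Q}\mu_{Q,\psi}\big[V(\nabla\varphi(x)+w)-V(\nabla\varphi(x))\big].\tag{4.1}$$

**Lemma 4.1.** *We have $-C|Q|\le F_Q(\psi)\le CE_Q(\psi)$ and $\mu_{Q,\psi}[E_Q]\le CE_Q(\psi)$. Moreover, let $Q^j$ be disjoint cubes in $Q$, and put $S=Q\setminus\bigcup_jQ^j$ and $S'=Q^\circ\setminus\bigcup_j(Q^j)^\circ$. Then*
$$F_Q(\psi)\le\sum_jF_{Q^j}(\psi)+CE_S(\psi)+C|S'|^{1/p}E_Q(\psi)^{1-1/p}.\tag{4.2}$$

**Proof.** Restricting $\zeta$ to $[0,1]^{Q^\circ}$ gives the upper bound on $F_Q$.

Choose $c_1>0$ with $\mathcal H_Q\ge2c_1E_Q-C|Q|$. The change of variables $\zeta\mapsto(\varphi(y)-\varphi(y-e_1))_{y\in Q^\circ}$ is triangular with Jacobian one. Therefore
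$$\int e^{-c_1E_Q(\psi+\zeta)}d\zeta\le e^{C|Q|}.\tag{4.3}$$
This gives the lower bound on $F_Q$, and also $\mu_{Q,\psi}[e^{c_1E_Q}]\le e^{CE_Q(\psi)}$. Jensen's inequality yields the moment bound.

For (4.2), let $\varphi=\psi+\sum_j\zeta_j$, where the $\psi+\zeta_j$ are independent with laws $\mu_{Q^j,\psi}$. Let $\zeta'$ be independent of them and uniform on $[0,1]^{S'}$. Restricting the integration over $S'$ and using Jensen's inequality, we get
$$F_Q(\psi)\le\sum_jF_{Q^j}(\psi)+\mathcal H_S(\psi)+\mathbb E[\mathcal H_Q(\varphi+\zeta')-\mathcal H_Q(\varphi)].$$
The last difference has at most $(d+1)|S'|$ nonzero terms, each bounded by $C(1+|\nabla\varphi(x)|^{p-1})$. We conclude by Hölder's inequality and $\mathbb EE_Q(\varphi)\le CE_Q(\psi)$. ∎

**Proposition 4.1.** *The functions $\sigma_n(z)=n^{-d}F_{Q_n}(a_z)$ converge pointwise to a convex function $\sigma\in C^1(\mathbb R^d)$, and $c|z|^p-C\le\sigma(z)\le C(1+|z|^p)$.*

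**Proof.** Pack $Q_n$ with cubes of side $\ell$. By (4.2), $\limsup_n\sigma_n(z)\le\sigma_\ell(z)+C_z\ell^{-1/p}$, so the limit exists. The upper bound is in Lemma 4.1. The average of $\nabla(a_z+\zeta)$ over $Q$ equals $z$, so $E_Q(a_z+\zeta)\ge|Q||z|^p$. Together with (4.3), this gives the lower bound.

Let $z=\lambda z_1+(1-\lambda)z_2$ with $0<\lambda<1$ and $z_1\neq z_2$. Let $g\ge0$ be $1$-periodic and continuous, with $g(0)=0$, slope $1-\lambda$ on $(0,\lambda)$ and slope $-\lambda$ on $(\lambda,1)$. Put
$$\psi(x)=z\cdot x+\min\big\{\sqrt n\,g\big((z_1-z_2)\cdot x/\sqrt n\big),\ \operatorname{dist}(x,\mathbb Z^d\setminus Q_n^\circ)\big\}.$$
Then $\psi=a_z$ off $Q_n^\circ$, and $\nabla\psi$ is bounded uniformly in $n$. As $n\to\infty$, the fractions of the cubes of side $\ell$ on which $\nabla\psi\equiv z_1$ and $\nabla\psi\equiv z_2$ tend to $\lambda$ and $1-\lambda$. Applying (4.2) to these cubes gives
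$$\sigma(z)\le\lambda\sigma_\ell(z_1)+(1-\lambda)\sigma_\ell(z_2)+C\ell^{-1/p}.$$
Letting $\ell\to\infty$ shows that $\sigma$ is convex.

Finally, add (4.1) for $w$ and $-w$, with $\psi=a_z$ and $|w|\le1$. Fix $\Lambda\ge1$. The second difference $V(\eta+w)+V(\eta-w)-2V(\eta)$ is at most $C_\Lambda|w|^2$ if $|\eta|\le\Lambda$, and at most $C|w||\eta|^p/\Lambda$ otherwise. By the moment bound,
$$0\le\sigma(z+w)+\sigma(z-w)-2\sigma(z)\le C_\Lambda|w|^2+C_z|w|/\Lambda.$$
The middle term is therefore $o(|w|)$. A convex function with this property at every point is $C^1$. ∎

Let $\mathcal X$ be the space of functions on $\mathbb Z^d$ modulo constants, with the product topology of the gradients. We call a probability measure on $\mathcal X$ *tempered* if it is shift invariant and $\mathbb E|\nabla\varphi(0)|^p<\infty$. Its *tilt* is $\mathbb E\nabla\varphi(0)$.

**Lemma 4.2.** *Under a tempered ergodic measure of tilt $z$, $n^{-d}\,\mathbb EF_{Q_n}(\varphi)\to\sigma(z)$.*

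**Proof.** Normalize $\varphi(0)=0$. By the mean ergodic theorem, $\varphi(ne_i)/n$ converges in $L^p$. A shift by $e_j$ changes it by $(\nabla_j\varphi(ne_i)-\nabla_j\varphi(0))/n$, which tends to $0$ in $L^p$. The limit is thus invariant, and equals $z_i$. Following coordinate paths and using stationarity, we obtain
$$\mathbb E|\varphi(x)-z\cdot x|^p=o(|x|^p).\tag{4.4}$$

Fix $\delta\in(0,1/4)$ and let $r=\lfloor\delta n\rfloor$. Let $Q^-\subset Q_n\subset Q^+$ be concentric, with $Q^\pm$ of side $n\pm2r$. Take for $(Q',Q'',\psi',\psi'')$ either $(Q^-,Q_n,a_z,\varphi)$ or $(Q_n,Q^+,\varphi,a_z)$. Set
$$\chi=\min\{1,r^{-1}\operatorname{dist}_\infty(\cdot,\mathbb Z^d\setminus(Q'')^\circ)\},\qquad\psi=\chi\psi'+(1-\chi)\psi''.$$
Then $F_{Q'}(\psi)=F_{Q'}(\psi')$ and $F_{Q''}(\psi)=F_{Q''}(\psi'')$. Also
$$|\nabla\psi|\le C(|z|+|\nabla\varphi|+|\varphi-a_z|/r).$$
By (4.4), for large $n$ we have $\mathbb E|\nabla\psi(x)|^p\le C$ on $Q''$, with $C$ independent of $\delta$. Hence (4.2) gives
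$$\mathbb EF_{Q''}(\psi'')\le\mathbb EF_{Q'}(\psi')+C\delta^{1/p}n^d.$$
Let $n\to\infty$ and then $\delta\to0$. The first choice gives the upper bound and the second gives the lower bound. ∎

Let $\mathcal C$ be the union of the spaces $C^1_c(\mathbb R^S/\text{constants})$ over finite $S\subset\mathbb Z^d$, viewed as functions on $\mathcal X$. Write $\partial_x=\partial/\partial\varphi(x)$ and, for $\Phi\in\mathcal C$,
$$\partial_0\mathcal H=\sum_i\big[V'_i(\nabla\varphi(-e_i))-V'_i(\nabla\varphi(0))\big],\qquad\Psi_\Phi=\partial_0\Phi-\Phi\,\partial_0\mathcal H.$$
Let $\mathcal G$ be the set of tempered measures such that
$$\mathbb E\Psi_\Phi=0\quad\text{for all }\Phi\in\mathcal C.\tag{4.5}$$

By separability in the $C^1$ norm, it suffices to check (4.5) on a fixed sequence $\Phi_1,\Phi_2,\dots$. Since $\partial_0\mathcal H\in L^{p/(p-1)}$, truncation extends (4.5) to all local $C^1$ functions with bounded first derivatives. By shift invariance, the site $0$ may be replaced by any other site.

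**Lemma 4.3.** *Let $\mu\in\mathcal G$. For every cube $Q$, the conditional law of $\varphi$ given its restriction to $\mathbb Z^d\setminus Q^\circ$ is $\mu_{Q,\varphi}$. Almost every ergodic component of $\mu$ belongs to $\mathcal G$.*

**Proof.** Normalize $\varphi$ to vanish at a site outside $Q^\circ$. Take $\Phi=fge^{\mathcal H_Q}$ with $f,g$ smooth and compactly supported. Here $f$ depends on the heights in $Q^\circ$, and $g$ depends on finitely many outer heights, including those that enter $\mathcal H_Q$. For $x\in Q^\circ$, (4.5) gives $\mathbb E[\partial_xf\,g\,e^{\mathcal H_Q}]=0$. So the conditional law, multiplied by $e^{\mathcal H_Q}$, almost surely has zero distributional gradient. It is then a multiple of Lebesgue measure, which proves the first claim.

Let $B$ be a shift-invariant event. Choose $g_n\in\mathcal C$ with $0\le g_n\le1$ and $g_n\to1_B$ in $L^1(\mu)$. After translating $g_n$, we may assume that it does not involve the site $0$. Then $\Psi_{g_n\Phi}=g_n\Psi_\Phi$, and so $\mathbb E[1_B\Psi_\Phi]=0$. Thus almost every ergodic component satisfies (4.5) for all the $\Phi_i$. Almost every component is also tempered. ∎

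The following identities were proved in [FS] for uniformly convex potentials, and in [DNV] under the uniqueness assumption.

**Theorem 4.1.** *If $\mu\in\mathcal G$ is ergodic with tilt $z$, then*
$$\mathbb EV'(\nabla\varphi(0))=\nabla\sigma(z),\qquad\mathbb E[\nabla\varphi(0)\cdot V'(\nabla\varphi(0))]=1+z\cdot\nabla\sigma(z).$$

**Proof.** The law of $\varphi+a_w$ is tempered and ergodic with tilt $z+w$. Integrate (4.1) with respect to $\mu(d\psi)$, and use Lemmas 4.2 and 4.3. This gives
$$\sigma(z+w)-\sigma(z)\le\mathbb E[V(\nabla\varphi(0)+w)-V(\nabla\varphi(0))].$$
Both sides are differentiable in $w$ and vanish at $w=0$. Their gradients there must agree, which is the first identity.

Apply (4.5) to $\Phi=\varphi(0)-\varphi(y)$ with $y\ne0$. Shifting the terms that contain $\nabla\varphi(-e_i)$ by $e_i$, we find
$$1=\mathbb E[(\varphi(0)-\varphi(y))\partial_0\mathcal H]=\mathbb E\big[(\nabla\varphi(0)-\nabla\varphi(y))\cdot V'(\nabla\varphi(0))\big].$$
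Average over $y\in Q_n\setminus\{0\}$. The averages of $\nabla\varphi(y)$ tend to $z$ in $L^p$, and the second identity follows. ∎

## 5. Skeleton equations

Set $\Sigma(f)=\int\sigma(\nabla f)$ for $f\in D\cap W^{1,p}$, and $\Sigma=+\infty$ elsewhere on $H$. By Proposition 4.1, $\Sigma$ is proper, convex, lower semicontinuous and bounded below. The sets $\{\Sigma+\|\cdot\|_H\le C\}$ are bounded in $W^{1,p}$ and compact in $H$. By Lemma 2.1(c), $D\cap C^\infty$ is dense in $D$ for the $L^2$ norm.

With the subdifferential taken in $H$, the skeleton equation is
$$\partial_tu+\partial\Sigma(u)\ni\sqrt2A^{s/2}k,\qquad u_0=g\in D.\tag{5.1}$$
Writing the element of $\partial\Sigma(u_t)$ as $A^s\xi_t$, with $\xi_t\in H\cap L^2$, we obtain the obstacle problem
$$\partial_tu=-A^s\xi+\sqrt2A^{s/2}k,\qquad\langle\xi_t,f-u_t\rangle\le\Sigma(f)-\Sigma(u_t)\quad(f\in D\cap W^{1,p}).\tag{5.2}$$

We recall the following facts from [B, Theorem 3.6 and Lemmas 3.1, 3.3]. For $k\in L^2([0,T];L^2)$ there is a unique $u\in C([0,T];H)$, locally absolutely continuous on $(0,T]$, that satisfies (5.1) almost everywhere. For fixed $k$, the map $g\mapsto u_t$ is $1$-Lipschitz in $H$. If $\Sigma(g)<\infty$, then
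$$\frac12\int_0^t\|\partial_ru\|_H^2dr+\Sigma(u_t)\le\Sigma(g)+\int_0^t\|k_r\|^2dr.$$

Let $k\in S_M$. Taking $f=0$ in (5.2) gives
$$\sup_t\|u_t\|_H+\int_0^T\|\nabla u_t\|_{L^p}^p\,dt\le C(M,g).\tag{5.3}$$
If $\Sigma(g)<\infty$, then since $\|\xi\|\le\|A^s\xi\|_H$, we also have
$$\sup_t\|u_t\|_{W^{1,p}}+\int_0^T\big(\|\partial_tu\|_H^2+\|\xi_t\|^2\big)dt\le C(M,g).\tag{5.4}$$
We write $u^k$ for the solution with $g=h_0$.

**Theorem 5.1.** *If $k^n\to k$ weakly in $S_M$, then $u^{k^n}\to u^k$ in $H_T$.*

**Proof.** Suppose first that $\Sigma(h_0)<\infty$. By (5.4) and the Arzelà–Ascoli theorem, $(u^{k^n})$ is relatively compact in $C([0,T];H)$. Monotonicity of $\partial\Sigma$ gives
$$\|u^{k^n}_t-u^k_t\|_H^2\le2\sqrt2\int_0^t\langle k^n_r-k_r,A^{-s/2}(u^{k^n}_r-u^k_r)\rangle dr.$$
The right side tends to $0$ along any uniformly convergent subsequence. So $u^{k^n}\to u^k$ in $C([0,T];H)$. This extends to all $h_0\in D$ by density and the Lipschitz property.

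Finally, Lemma 2.1(c) gives $\|f\|\le C\kappa\|\nabla f\|+C_\kappa\|f\|_H$ on $H\cap W^{1,2}$. With (5.3), this yields convergence in $L^2([0,T];L^2)$. ∎

## 6. Local equilibrium

For $f\in L^2_N$ let $\varphi_f(x)=Nf(x/N)$, $x\in\mathbb Z^d$, so that $\nabla\varphi_f(x)=\nabla_Nf(x/N)$. For a function $\Psi$ on $\mathcal X$ put
$$[\Psi](f)=N^{-d}\sum_{x\in\mathbb T_N}\Psi(\varphi_f(x+\cdot)).$$

In the next two lemmas we fix $\Phi\in\mathcal C$, $R\ge1$ and $\delta>0$, and constants may depend on them. For $t\le T$ let
$$\mathcal A_t=\Big\{h:\ h_r\in B_R\text{ for }r\le t,\quad\Big|\int_0^t[\Psi_\Phi](h_r)dr\Big|>\delta\Big\}.$$

**Lemma 6.1.** *For large $N$ and all $t\le T$, $\mathbb P^m(\mathcal A_t)\le m(B_R)e^{-cN^{d+2}}$.*

**Proof.** We use the time reversal argument of Lyons and Zheng [LZ]. Let $G(f)\in L^2_N$ take the value $\Phi(\varphi_f(x+\cdot))$ on the cell $x$. Define
$$J=\int_0^t\langle A_N^{-s}G(h_r),dh_r\rangle-\int_0^t\langle G(h_r),b_N(h_r)\rangle dr.$$
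The Itô integral is the $\mathbb P^m$-a.e. limit of Riemann sums along a suitable sequence of uniform partitions. Let $\check J$ be the same functional of the reversed path. The two Itô integrals add up to minus the quadratic covariation of $A_N^{-s}G(h)$ and $h$.

Let $\Pi=A_N^sA_N^{-s}$, the projection of $L^2_N$ on $H_N$. The cell values of $h$ have covariation matrix $2A_N^s\,dr$. The Jacobian matrix $G'$ annihilates constants, so $G'\Pi=G'$. When $N$ exceeds the range of $\Phi$, the covariation therefore has density
$$2N^{-d}\operatorname{tr}(A_N^{-s}G'A_N^s)=2N^{-d}\operatorname{tr}G'=2N[\partial_0\Phi].$$
Also $\langle G,b_N\rangle=-N[\Phi\,\partial_0\mathcal H]$. Hence
$$J+\check J=-2N\int_0^t[\Psi_\Phi](h_r)dr.$$
By reversibility,
$$\mathbb P^m(\mathcal A_t)\le2\,\mathbb P^m\big(h_r\in B_R\text{ for }r\le t,\ |J|>\delta N\big).\tag{6.1}$$

Since $\Pi b_N=b_N$, equation (1.1) gives $J=\int_0^t\langle\Pi G,dK\rangle+M'_t$. Here $M'$ is a martingale with $\langle M'\rangle_t\le CN^{-d}$, and $\|\Pi G\|_\infty\le2\sup|\Phi|$. On the event in (6.1), inequality (2.2) gives $|K|_t\le C(1+|M_t|)$, with $\langle M\rangle_t\le CN^{-d}$.

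Thus, for large $N$, this event forces $|M_t|+|M'_t|\ge cN$. By the exponential martingale inequality, its $\mathbb P_y$-probability is at most $4e^{-cN^{d+2}}$. Integrate over $y\in B_R$. ∎

**Lemma 6.2.** *For large $N$, the solution of (1.1) satisfies*
$$\mathbb P\Big(h^N\in\mathcal P_R,\ \Big|\int_0^T[\Psi_\Phi](h^N_t)dt\Big|>2\delta\Big)\le e^{-cN^{d+2}}.$$

**Proof.** All the norms involved are comparable up to powers of $N$. We may therefore fix $\alpha\ge1$ such that, for large $N$,
$$\|A_N^sb_N\|_N\le N^\alpha\ \text{ on }B_{R+1},\qquad\|\nabla_Nf\|_\infty\le N^\alpha\|f\|_N\ \text{ on }H_N.$$
Let $t_0=N^{-2\alpha}$. Take $y\in B_R$ with $e(y)\le2RN$, and put
$$U=(1-\lambda)y+\lambda B_R\subset B_R,\qquad\lambda=N^{-\alpha}/(2R).$$
For $y'\in U$ we have $\|y'-y\|_N\le N^{-\alpha}$, and hence $\mathcal H_N(y')\le CN^{d+1}$. Moreover $\mathcal H_N\ge-CN^d$ everywhere, and the volume of $U$ is at least $\lambda^{N^d}$ times that of $B_R$. Therefore
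$$m(U)\ge e^{-CN^{d+1}}m(B_R).\tag{6.2}$$

We now couple by a change of measure, as in [ATW]. Let $X$ solve (1.1) from $y$. Let $X'$ start from $y'\in U$ with the same noise and the extra drift
$$3N^\alpha(X-X')/\|X-X'\|_N.$$
This drift is switched off as soon as the processes meet, $X$ leaves $B_R$, or time $t_0$ is reached. Until then, (2.1) gives $d\|X-X'\|_N\le-N^\alpha dt$, and in particular $X'$ remains in $B_{R+1}$. If $X$ stays in $B_R$ up to time $t_0$, the two processes therefore coincide from $t_0$ on.

The extra drift comes from a control in $\tilde S_{9/2}$. By (3.1), for $t\le T-t_0$,
$$\mathbb P_y\big(h_r\in B_R\text{ for }r\le t_0,\ h_{t_0+\cdot}\in\mathcal A_t\big)^2\le e^{5N^d}\,\mathbb P_{y'}(h_{t_0+\cdot}\in\mathcal A_t).$$
Average over $y'\in U$ with respect to $m$. By stationarity, Lemma 6.1 and (6.2), the left side is at most
$$e^{5N^d}\,\mathbb P^m(\mathcal A_t)/m(U)\le e^{-cN^{d+2}}.\tag{6.3}$$

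Finally, let $h\in\mathcal P_R$. Since $|[\Psi_\Phi](f)|\le Ce(f)^{1-1/p}$, Hölder's inequality gives $\int_0^{2/N}|[\Psi_\Phi](h_t)|dt\le\delta$ for large $N$. The times $r\in[0,1/N]$ with $e(h_r)\le2RN$ form a set of measure at least $1/(2N)$. On the event of the lemma, each such $r$ satisfies $h_{r+t_0+\cdot}\in\mathcal A_{T-r-t_0}$. Fubini's theorem, the Markov property at time $r$ and (6.3) finish the proof. ∎

We now turn this estimate into a substitute for monotonicity. For $\Lambda\ge1$ let
$$\sigma^\Lambda(z)=\max_{|w|\le\Lambda}\{\sigma(w)+\nabla\sigma(w)\cdot(z-w)\}.$$
This function is convex and Lipschitz. It lies below $\sigma$ and equals $\sigma$ on $\{|z|\le\Lambda\}$. For $f\in L^2_N$ define
$$\mathcal D(f)=\sup_q\Big(1+\int\sigma^\Lambda(\rho\nabla_Nf)-\int\sigma(q)-\langle\nabla_Nf-q,V'(\nabla_Nf)\rangle\Big)^+.$$
The supremum runs over all $\Lambda$-Lipschitz maps $q:\mathbb T^d\to\mathbb R^d$ with $|q|\le\Lambda$.

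**Proposition 6.1.** *Fix $\kappa$, $\Lambda$ and $M$. Let $Y^N$ solve the controlled equation from $h^N_0$, with $k^N\in\tilde S_M$. Then $\int_0^T\mathcal D(Y^N_t)dt\to0$ in probability.*

**Proof.** Let $\mathrm{Av}_\ell$ denote the average over $Q_\ell$, and set
$$\Theta_\ell(\varphi)=\max_{|q|\le\Lambda}\Big(1+\sigma^\Lambda(\mathrm{Av}_\ell\nabla\varphi)-\sigma(q)-\mathrm{Av}_\ell\big[(\nabla\varphi-q)\cdot V'(\nabla\varphi)\big]\Big)^+.$$
This function is continuous on $\mathcal X$. It is bounded uniformly in $\ell$, because the coercive term $\nabla\varphi\cdot V'(\nabla\varphi)$ dominates the others.

Under an ergodic measure in $\mathcal G$ of tilt $z$, Theorem 4.1 shows that $\Theta_\ell$ converges almost surely to
$$\max_{|q|\le\Lambda}\big(\sigma^\Lambda(z)-\sigma(q)-(z-q)\cdot\nabla\sigma(z)\big)^+.$$
This is zero because $\sigma$ is convex and $\sigma^\Lambda\le\sigma$. By Lemma 4.3 and bounded convergence,
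$$\lim_{\ell\to\infty}\mu[\Theta_\ell]=0\quad\text{for every }\mu\in\mathcal G.\tag{6.4}$$

Next we claim that
$$\mathcal D(f)\le[\Theta_\ell](f)+C_{\kappa,\Lambda}\frac\ell N\,e(f).\tag{6.5}$$
Put $\eta=\nabla_Nf$, and let $\mathrm{Av}_\ell$ act on functions on $\mathbb T^d$ by translations through $Q_\ell/N$. Use the slope $q(\theta)$ in $\Theta_\ell$ at each point $\theta\in\mathbb T^d$, and integrate. This gives
$$1+\int\sigma^\Lambda(\mathrm{Av}_\ell\eta)-\int\sigma(q)-\langle\eta-\mathrm{Av}_\ell^*q,V'(\eta)\rangle\le[\Theta_\ell](f).$$
Here $|\mathrm{Av}_\ell^*q-q|\le C\Lambda\ell/N$. By Jensen's inequality,
$$\int\sigma^\Lambda(\mathrm{Av}_\ell\eta)\ge\int\sigma^\Lambda(\rho\,\mathrm{Av}_\ell\eta)\ge\int\sigma^\Lambda(\rho\eta)-C_{\kappa,\Lambda}\frac\ell N\|\eta\|_{L^1}.$$
This proves (6.5).

Suppose that the proposition fails. By (3.2), there are $R$ and $\delta_0>0$ such that the event $\{Y^N\in\mathcal P_R,\ \int_0^T\mathcal D(Y^N_t)dt>\delta_0\}$ has probability bounded below along a subsequence. By Lemma 6.2 and (3.1), for each $i$,
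$$1_{\{Y^N\in\mathcal P_R\}}\int_0^T[\Psi_{\Phi_i}](Y^N_t)dt\to0\quad\text{in probability}.$$
Hence there are $N_j\to\infty$ and deterministic paths $y^j\in\mathcal P_R$, on the grids of mesh $1/N_j$, such that
$$\int_0^T\mathcal D(y^j_t)dt>\delta_0,\qquad\Big|\int_0^T[\Psi_{\Phi_i}](y^j_t)dt\Big|\le1/j\quad(i\le j).$$

Define probability measures on $\mathcal X$ by $\mu_j[\Psi]=T^{-1}\int_0^T[\Psi](y^j_t)dt$. They are shift invariant, and $\mu_j[|\nabla\varphi(0)|^p]\le R/T$. A subsequence therefore converges weakly to a tempered measure $\mu$. Each $\Psi_{\Phi_i}$ is continuous, local and of growth $p-1$, so $\mu[\Psi_{\Phi_i}]=0$. Thus $\mu\in\mathcal G$.

Now (6.5) gives $\delta_0\le T\mu[\Theta_\ell]$ for every $\ell$, which contradicts (6.4). ∎

## 7. Large deviations

Recall that $u^k$ solves the obstacle problem (5.1) from $h_0$, with the surface tension $\sigma$ of Proposition 4.1. We can now state the main result.

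**Theorem 7.1.** *Let $d\ge1$ and $s\in\{0,1\}$, and suppose that Assumption 2.1 holds. The solutions $h^N$ of (1.1) satisfy the LDP on $H_T$ with speed $N^d$ and rate function*
$$I(h)=\inf\Big\{\frac12\int_0^T\|k_t\|^2dt:\ k\in L^2([0,T];L^2),\ u^k=h\Big\},\qquad\inf\emptyset=\infty.$$

**Proof.** Theorem 5.1 gives condition (ii) of Theorem 3.1, so only condition (i) remains. Let $k=k^N\in\tilde S_M$, and let $Y$ solve the controlled equation from $h^N_0$.

Fix $g\in D\cap C^\infty$, $R\ge1$ and a small $\kappa$. Let $(u,\xi)$ solve (5.2) from $g$ with the same control $k$. The process $u$ is adapted and satisfies the deterministic bound (5.4). Put
$$v=\tilde\rho u,\qquad X=Y-P_Nv.$$
All estimates below are made on the event $\{Y\in\mathcal P_R\}$, with $N\ge\sqrt d/\kappa$. Constants $C$ may depend on $g,R,M$, but not on $\kappa$ or $N$. Constants $C_\kappa$ may also depend on $\kappa$. By Lemma 2.1(a) and (2.3),
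$$\|X\|_N\le C,\qquad\|X\|+\|\nabla_NX\|\le Ce(Y)^{1/2}.\tag{7.1}$$

Since $P_Nv_t\in D_N$, (2.1) gives $\langle X,dK\rangle\le0$. The Itô correction for $\|X\|_N^2$ is $2N^{-d}\dim H_N\le2$. Hence
$$d\|X\|_N^2\le2\Big(1+\langle X,b_N(Y)\rangle+\sqrt2\langle X,A_N^{-s/2}P_Nk\rangle-\langle X,A_N^{-s}P_N\partial_tv\rangle\Big)dt+dM^N,$$
where $M^N$ is a local martingale with $\langle M^N\rangle_T\le CN^{-d}$.

We have $\partial_tv=-A^s\tilde\rho\xi+\sqrt2A^{s/2}\tilde\rho k$, so $\|\partial_tv\|\le C_\kappa(\|\xi\|+\|k\|)$. Lemma 2.1(b) then yields
$$d\|X\|_N^2\le2(1+I_1+I_2+I_3+I_4)dt+dM^N,\tag{7.2}$$
with
$$
\begin{aligned}
I_1&=-\langle\nabla_NY-\nabla_Nv,V'(\nabla_NY)\rangle,&I_2&=\langle\tilde\rho X,\xi\rangle,\\
I_3&=\sqrt2\langle X-\tilde\rho X,A^{-s/2}k\rangle,&I_4&=C_\kappa\varepsilon_N\|X\|(\|\xi\|+\|k\|).
\end{aligned}
$$
The two controls have cancelled, up to the smoothing error $I_3$ and the discretization error $I_4$. By (7.1), Lemma 2.1(c) and the Cauchy–Schwarz inequality,
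$$\int_0^T(|I_3|+I_4)dt\le C\omega+C_\kappa\varepsilon_N.\tag{7.3}$$

The function $\tilde\rho Y$ is admissible in (5.2). Therefore
$$I_2=\langle\tilde\rho Y-u,\xi\rangle+\langle u-\tilde\rho P_N\tilde\rho u,\xi\rangle\le\Sigma(\tilde\rho Y)-\Sigma(u)+C\omega\|\xi\|.$$
Since $\sigma$ is convex and bounded below,
$$\Sigma(\tilde\rho Y)\le\int\sigma(\nabla\rho Y)+C\omega,\qquad\int\sigma(\nabla v)\le\Sigma(u)+C\omega.$$

We have $\|Y\|_H\le R$ and $\|u\|_H\le C$. So there is a deterministic $\Lambda\ge1$, independent of $N$, that bounds the first and second derivatives of $\rho Y$ and $v$. In particular $\sigma(\nabla\rho Y)=\sigma^\Lambda(\nabla\rho Y)$, and
$$|\nabla\rho Y-\rho\nabla_NY|+|\nabla v-\nabla_Nv|\le C_\kappa/N.$$
Taking $q=\nabla v_t$ in the definition of $\mathcal D$, we obtain
$$1+I_1+I_2\le\mathcal D(Y)+C\omega(1+\|\xi\|)+C_\kappa e(Y)/N.\tag{7.4}$$

Insert (7.3) and (7.4) into (7.2). By Proposition 6.1 and the bound on $\langle M^N\rangle_T$,
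$$\sup_t\|X_t\|_N^2\le\|h_0^N-P_N\tilde\rho g\|^2+C\omega+o(1),$$
where $o(1)$ tends to $0$ in probability as $N\to\infty$. Moreover $\|P_Nv_t-u_t\|\le C\omega$ and $\|u_t-u^k_t\|_H\le\|g-h_0\|$. By Lemma 2.1(a), on $\{Y\in\mathcal P_R\}$ we get
$$\sup_t\|Y_t-u^k_t\|_H\le2\|g-h_0\|+C\sqrt\omega+o(1).$$

Choose $g$ close to $h_0$, then $R$ large according to (3.2), and then $\kappa$ small. Letting $N\to\infty$ shows that $\sup_t\|Y_t-u^{k^N}_t\|_H\to0$ in probability.

Finally, Lemma 2.1(c) gives
$$\|Y_t-u^k_t\|\le C\kappa(\|\nabla_NY_t\|+\|\nabla u^k_t\|)+C_\kappa\|Y_t-u^k_t\|_H.$$
With (3.2) and (5.3), this gives convergence in probability in $L^2([0,T];L^2)$ as well. Thus condition (i) holds. ∎

**Remark 7.1.** Without obstacles, (5.2) says that $\xi=-\operatorname{div}\nabla\sigma(\nabla u)$. The rate function is then
$$I(h)=\frac14\int_0^T\big\|\partial_th-(-\Delta)^s\operatorname{div}\nabla\sigma(\nabla h)\big\|_H^2\,dt$$
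for paths that start at $h_0$, are locally absolutely continuous in $H$ on $(0,T]$, and lie in $W^{1,p}$ for almost every $t$. It is infinite otherwise. For $s=0$ and uniformly convex pair potentials, this is the functional of [FN].

**Remark 7.2.** By Theorem 5.1, $I$ vanishes only at $u^0$. Since its level sets are compact, for every $\delta>0$ there is $c_\delta>0$ such that
$$\mathbb P(\|h^N-u^0\|_{H_T}\ge\delta)\le e^{-c_\delta N^d}\quad\text{for large }N.$$
For $s=1$, this identifies the macroscopic motion of a volume-preserving interface on a wall as the solution of the fourth-order obstacle problem (5.2) with $k=0$.
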